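# The Shape of Branes Pulled by Many Strings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which shapes $N$ parallel D3-branes can take when many D-strings are suspended between them, reading the shape from the Higgs field of an $SU(N)$ BPS monopole. Every shape is the Coulomb profile of positive string densities, with no two branes crossing. We prove that at large charge there is no other restriction. Any such profile carrying $k$ strings is reproduced by an exact smooth monopole, with the same masses and charges, up to a relative $L^2$ error $O(\sqrt{\log k/k})$. The densities need no regularity, and the branes may touch. This extends the existence of magnetic bags from $SU(2)$ and nested smooth surfaces to all $N$ and arbitrary distributions, with a uniform rate of convergence. The energy splits into that of the bent branes and that of the strings between them.

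## 1 Introduction

D-branes turn questions about gauge fields into questions about geometry. At low energies $N$ parallel D3-branes carry a $U(N)$ gauge theory, and the eigenvalues of an adjoint scalar give their positions [1]. A D-string suspended between two of them appears as a magnetic monopole [2].

The string is under tension, so the branes do not stay flat. A single brane develops a $1/r$ spike [3]. Two such spikes would pass through each other, and Hashimoto [4] explained how the non-abelian theory avoids this. From the Prasad–Sommerfield monopole [5] he obtained the shape which, in our normalization, is
$$X(r)=\pm\Big(b\coth(2Tbr)-\frac1{2Tr}\Big),\qquad T=(2\pi\alpha')^{-1}.$$
Two branes pulled by one string therefore meet at a point.

In this article we ask which shapes are possible for any number of branes and a large number of strings. As in [4], we work with the Bogomolny equation
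$$B_a\equiv\tfrac i2\epsilon_{abc}[D_b,D_c]=D_a\Phi \tag{1}$$
on $\mathbb R^3$. The field $\Phi$ is traceless and Hermitian, with eigenvalues $\phi_1\ge\dots\ge\phi_N$, and the $j$-th brane lies at $X_j=\phi_j/T$. A *monopole* with masses $m_1>\dots>m_N$ (of sum zero) and integer charges $k_1,\dots,k_{N-1}\ge 0$ is a smooth finite energy solution with
$$\phi_j-m_j+\frac{k_j-k_{j-1}}{2|x|}\in L^2(|x|>1),\qquad k_0=k_N=0. \tag{2}$$
The customary remainder $O(|x|^{-2})$ satisfies (2). There are $k_j$ strings between branes $j$ and $j+1$. We write $k=\sum k_j$ and $\beta_j=m_j-m_{j+1}$.

For two branes, Bolognesi [6] conjectured that at large $k$ the point of contact can open into a region of any shape, a "magnetic bag." The idea was developed in [7, 8]. Taubes [9] constructed spherical bags, inside which the relative size of $\Phi$ is $O(k^{-1/2}(\log k)^{21})$. Very recently Sun and Wang [10] proved the conjecture for $SU(2)$ bags bounded by finitely many nested smooth surfaces with non-negative charge density. They use a diagonal argument and establish no rate. (A footnote in [10] mentions the rates $k^{-1/2}$ for strictly positive data and $k^{-1/40}$ in general, but states that they are unverified.)

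To state our results, let $U^\nu(x)=\int d\nu(x')/(2|x-x'|)$, so that $\Delta U^\nu=-2\pi\nu$. Given finite positive measures $\nu_1,\dots,\nu_{N-1}$, put $U_j=U^{\nu_j}$, $U_0=U_N=0$, and
$$\psi_j=m_j-U_j+U_{j-1}. \tag{3}$$
We call the profile $\psi$ *admissible* if $\psi_1\ge\dots\ge\psi_N$ almost everywhere. Its charges are the total masses $|\nu_j|$. We will prove three statements, of which the second is the main one.

**(I)** *The shape $\phi$ of any monopole is an admissible profile with the same masses and charges.*

**(II)** *For each $N\ge2$ and $\Lambda\ge1$ there are constants $C$ and $k_*$ with the following property. Let $\psi$ be any admissible profile with integer charges of sum $k\ge k_*$. Suppose that the $\nu_j$ are supported in a ball of radius $R$, and that $k/\Lambda\le R\beta_j\le\Lambda k$ for all $j$. Then there is a monopole with the same masses and charges such that*
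$$\int_{\mathbb R^3}|\phi-\psi|^2\,d^3x\le C\,R\,k\log k. \tag{4}$$

The heights are of order $k/R$ in a volume of order $R^3$, so (4) is a relative error $\sqrt{\log k/k}$.

**(III)** *Fix $b_1>\dots>b_N$ of sum zero, and charges $k_j(n)$ with $k_j(n)/n\to\kappa_j$, where the $\kappa_j$ are not all zero. The possible $L^1_{\rm loc}$ limits of $\phi/n$, for monopoles with masses $nb_j$ and charges $k_j(n)$, are exactly the admissible profiles with masses $b_j$ and charges at most $\kappa_j$. Every such sequence has a convergent subsequence. Whenever $\phi/n$ converges, it does so in $L^p_{\rm loc}$ for all $p<\infty$, and $\nabla\phi/n$ converges in $L^p_{\rm loc}$ for all $p<2$.*

We begin with the abelian profiles, prove (I), and see why the converse is difficult where branes touch. We then use complex geometry to derive an inequality which compares an approximate monopole with an exact one, and which needs no smallness assumption. In section 4 we build the approximate monopole and deduce (II) and (III). The positions of the strings are chosen in Appendix A.

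## 2 Static profiles of the abelian theory

Let us first collect some properties of an admissible profile. Its partial sums $\psi_1+\dots+\psi_j$ equal $M_j-U_j$, where $M_j=m_1+\dots+m_j$. They are non-negative because $\psi$ is ordered and traceless. A potential is everywhere the limit of its averages over small balls, so
$$0\le U_j\le M_j,\qquad \int|\nabla U_j|^2=2\pi\int U_j\,d\nu_j\le2\pi M_j|\nu_j|. \tag{5}$$
For the same reason the gaps
$$\gamma_j=\psi_j-\psi_{j+1}=\beta_j-2U_j+U_{j-1}+U_{j+1}$$
are non-negative everywhere. The product rule extends to bounded potentials by mollification, and gives
$$\tfrac12\Delta|\psi|^2=\sum_j|\nabla\psi_j|^2+2\pi\sum_j\gamma_j\,\nu_j. \tag{6}$$
The first term integrates to $2\pi\sum\int(\beta_j-\gamma_j)\,d\nu_j$. The integral of (6) is therefore $2\pi\sum\beta_j|\nu_j|$.

Now take a smooth solution of (1) obeying (2), without assuming finite energy. We claim that $S_j=\phi_1+\dots+\phi_j$ is subharmonic. For $N=2$ this is the familiar subharmonicity of $|\Phi|$, used in [9, 10].

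At a point $x_0$, let $\Pi$ project onto the top $j$ eigenvectors of $\Phi$, and extend $\Pi$ by parallel transport along rays. Ky Fan's maximum principle gives $S_j\ge{\rm tr}(\Pi\Phi)$, with equality at $x_0$. At that point $\Delta\,{\rm tr}(\Pi\Phi)={\rm tr}(\Pi D_aD_a\Phi)$, which vanishes by (1) and the Bianchi identity. A continuous function with such a lower support at every point is subharmonic.

Put $\nu_j=\Delta S_j/2\pi$. The spherical mean of $S_j$ obeys $2r^2\bar S_j'(r)=\nu_j(|x|<r)$. It is increasing, and by (2) its limit is $M_j$. Integrating, we find $2r(M_j-\bar S_j)\to|\nu_j|$, so (2) forces $|\nu_j|=k_j$. The function $S_j-M_j+U^{\nu_j}$ is harmonic, and the averages of its modulus over large balls tend to zero. It therefore vanishes, which proves (I).

We can now compute the energy. Since $\frac12\Delta\,{\rm tr}\,\Phi^2={\rm tr}(D_a\Phi)^2$, equation (6) gives
$$E=\frac1{2\pi g}\int{\rm tr}(D_a\Phi)^2=\frac Tg\sum_jk_j\,\Delta X_j,\qquad \Delta X_j=\beta_j/T, \tag{7}$$
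where $g$ is the string coupling. This is the D-string tension times the total length of string.

In particular, *finite energy follows from (1) and (2)*. Uhlenbeck's small curvature estimate [11] then shows that $D\Phi\to0$ at infinity, so that $\phi\to m$ uniformly. Where $\phi_j$ is simple, the magnetic field on the $j$-th brane is $\nabla\phi_j$. Its flux at infinity is $2\pi(k_j-k_{j-1})$, so the $k_j$ are the usual charges.

For the converse, it is natural to replace each $\nu_j$ by $k_j$ unit point masses, which we call points of type $j$. The resulting profile $\psi^D$ describes Dirac monopoles. It is not admissible, because the branes cross near each point. The usual remedy is to insert a Prasad–Sommerfield core, of size $1/\gamma_j$, and to correct the result by perturbation theory [9, 10]. Where branes touch, however, the cores are not small and the gap which controls the perturbation is lost. We will use a method which tolerates a large error.

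## 3 A view from complex geometry

Write $z=x_1+ix_2$ and $t=x_3$. Take a holomorphic bundle of rank $N$ on the $z$-plane, and a Hermitian metric $H(z,t)$ on it of unit determinant. In a holomorphic frame set
$$D_{\bar z}=\partial_{\bar z},\qquad D_z=\partial_z+H^{-1}\partial_zH,\qquad \Phi=\tfrac12H^{-1}\partial_tH,\qquad D_t=\partial_t+\Phi .$$
This is a unitary connection with a self-adjoint Higgs field. Two of the equations (1) hold identically, and the third is
$$K(H)\equiv\partial_t(H^{-1}\partial_tH)+4\,\partial_{\bar z}(H^{-1}\partial_zH)=0. \tag{8}$$
This is the Hermitian Yang–Mills equation on $\mathbb R^3\times S^1$, for metrics independent of the circle.

We will use two published results about this equation.

- On a compact Kähler manifold with non-empty boundary, it has a unique smooth solution for any smooth boundary metric [12].
- Solutions for which $H$ and $H^{-1}$ are uniformly bounded on an open set have all derivatives uniformly bounded on compact subsets [13].

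Let $H_0$ be any smooth metric of unit determinant, and let $\phi^0$ be the ordered eigenvalues of its Higgs field $\Phi^0$. Suppose that $K_0=K(H_0)$, measured with $H_0$, is bounded and integrable. We will show that *there is a smooth solution of (1) on $\mathbb R^3$ with*
$$\int|\phi-\phi^0|^2\le\frac1{16\pi}\iint\frac{|K_0(x)|\,|K_0(x')|}{|x-x'|}. \tag{9}$$
The identity (10) below goes back to Donaldson and Simpson [14], and the exhaustion argument follows Ni and Ren [15]. Approximate metrics were used to construct monopoles in [16]. The further ingredient we need is the bound (11) on the eigenvalues.

Solve (8) on a ball with boundary value $H_0$. By uniqueness the solution on the ball times $S^1$ is independent of the circle. It has unit determinant because $\log\det H$ is harmonic. Write $H=H_0h$ with $h=e^s$, where $s$ is self-adjoint for $H_0$, and define
$$\nabla_1=\partial_t+[H_0^{-1}\partial_tH_0,\,\cdot\,],\qquad \nabla_2=2\partial_z+2[H_0^{-1}\partial_zH_0,\,\cdot\,].$$
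Then
$$K(H)-K_0=\partial_t(h^{-1}\nabla_1h)+2\partial_{\bar z}(h^{-1}\nabla_2h).$$
The adjoints of $\nabla_1s$ and $\nabla_2s$ are $\partial_ts$ and $2\partial_{\bar z}s$. In an orthonormal eigenbasis of $s$, with eigenvalues $\lambda_j$,
$$(h^{-1}\nabla_\alpha h)_{jl}=\Psi(\lambda_l-\lambda_j)\,(\nabla_\alpha s)_{jl},\qquad \Psi(\lambda)=\frac{e^\lambda-1}{\lambda}>0 .$$
Taking the trace against $s$, we find
$$\tfrac12\Delta|s|^2=Q_1+Q_2-{\rm tr}(sK_0),\qquad Q_\alpha=\sum_{j,l}\Psi(\lambda_l-\lambda_j)\,|(\nabla_\alpha s)_{jl}|^2. \tag{10}$$

The matrix $\hat\Phi=h^{1/2}\Phi h^{-1/2}$ is self-adjoint for $H_0$ and has eigenvalues $\phi$. Since $2(\Phi-\Phi^0)=h^{-1}\nabla_1h$, the $(j,l)$ term of $Q_1$ is $4|e^{\lambda/2}\hat\Phi_{jl}-\Phi^0_{jl}|^2/\Psi(\lambda)$, where $\lambda=\lambda_l-\lambda_j$. Its average with the $(l,j)$ term is
$$\lambda\coth\tfrac\lambda4\;|\hat\Phi_{jl}-\Phi^0_{jl}|^2+\lambda\tanh\tfrac\lambda4\;|\hat\Phi_{jl}+\Phi^0_{jl}|^2 .$$
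The first coefficient is at least 4 and the second is non-negative. The Hoffman–Wielandt inequality [17] says that the distance between two Hermitian matrices is at least the distance between their ordered spectra. Hence, however large $s$ may be,
$$Q_1\ge4|\hat\Phi-\Phi^0|^2\ge4|\phi-\phi^0|^2. \tag{11}$$

The diagonal terms of (10) alone give $Q_1+Q_2\ge|\nabla|s||^2$ where $s\neq0$. It follows that $\Delta\sqrt{|s|^2+\epsilon}\ge-|K_0|$ for every $\epsilon>0$. By the maximum principle,
$$|s(x)|\le\int\frac{|K_0(x')|}{4\pi|x-x'|}\,d^3x'. \tag{12}$$

Now integrate (10) over the ball. The left side contributes nothing, since $|s|^2$ vanishes to second order at the boundary. With (11) and (12) this gives (9) on the ball. The bound (12) does not depend on the radius, so by [13] a subsequence of these solutions converges smoothly on compact sets as the radius grows. Fatou's lemma then gives (9) on $\mathbb R^3$.

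## 4 Brane configurations with many strings

We now prove (II). Equation (1) and the estimate (4) are covariant under scaling, so we take the ball to be the unit ball. The symbol $\lesssim$ hides constants depending only on $N$ and $\Lambda$, and $k$ is large.

The construction involves two lengths,
$$\delta=k^{-4},\qquad \eta\in\delta\mathbb Z,\quad\eta>0,\quad C_0\log k\le\eta^2k\le2C_0\log k,$$
where $C_0(N,\Lambda)$ is fixed in the appendix. We will modify the Dirac monopoles only in tubes of radius $\delta$ parallel to the $t$-axis. The error will be dominated by translates of
$$w(z,t)=\delta^{-2}\,\mathbf 1_{|z|<\delta}\;e^{-|t|/\eta},\qquad \int w=2\pi\eta .$$

For a point $p=(z_p,t_p)$ of type $j$, let
$$\Gamma_p=\psi^D_j-\psi^D_{j+1}+\frac1{|x-p|}$$
be the gap produced by all the other points. In Appendix A we show that the points can be chosen so that
$$|z_p-z_q|\ge k^{-2}\qquad(p\ne q), \tag{13}$$
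$${\rm sgn}(t-t_p)\int_{t_p}^t\Gamma_p(z_p,t')\,dt'\ge\frac{6|t-t_p|}{\eta}\log k-1\qquad(|t-t_p|\ge\eta), \tag{14}$$
$$\|\psi^D-\psi\|_2\lesssim\eta k,\qquad\sum_{p\ne q}\iint\frac{w(x-p)\,w(x'-q)}{|x-x'|}\lesssim\eta^2k^2. \tag{15}$$

Away from the $z_p$, take a holomorphic frame $e_1,\dots,e_N$ and declare it orthogonal, with
$$|e_j|^2=e^{2m_jt}\prod_{p\ {\rm of\ type}\ j}\big(|x-p|-(t-t_p)\big)\prod_{p\ {\rm of\ type}\ j-1}\big(|x-p|+(t-t_p)\big). \tag{16}$$
Each $\log|e_j|$ is harmonic, with $t$-derivative $\psi_j^D$. So (16) solves (8), with Higgs field ${\rm diag}(\psi^D)$. The section $e_1\wedge\dots\wedge e_N/\prod_p(z-z_p)$ has unit norm, and we use it to trivialize the determinant. This defines $H_0$ outside the tubes $|z-z_p|<\delta$, which are disjoint by (13).

Consider the tube about a point $p$ of type $j$. We change only the block spanned by $e_j$ and $e_{j+1}$. Put
$$\zeta=(z-z_p)/\delta,\qquad \tau=(t-t_p)/\delta,\qquad r=\sqrt{|\zeta|^2+\tau^2}.$$
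Let $e_+=e_{j+1}$, and let $e_-$ be the positive constant multiple of $e_j$ for which
$$|e_\pm|^2=e^{F\mp u}(r\pm\tau),\qquad u(p)=0 .$$
Here $F$ and $u$ are harmonic throughout the tube, and $\partial_tu=\Gamma_p$. By (13), the first and second $x$-derivatives of $u$ are $O(k^3)$ and $O(k^5)$. They are therefore bounded in the variables $(\zeta,\tau)$.

We extend the bundle over $z_p$ by declaring $e_+$ and $v=(e_--e_+)/\zeta$ to be a frame of this block. The trivialization of the determinant extends with it. In the metric (16), the vector $\xi=\xi_1e_++\xi_2v$ has
$$e^{-F}|\xi|^2=\frac{e^{u}}{r+\tau}|\xi_2|^2+\frac{e^{-u}}{r-\tau}|\xi_2-\zeta\xi_1|^2 ,$$
which is singular on the axis.

To smooth it, fix a smooth positive function $\varrho(\zeta)$, equal to $|\zeta|$ for $|\zeta|\ge\frac12$ and at most 1 on the unit disc. Fix also smooth positive functions $R_\pm(\zeta,\tau)$ with $R_+R_-=\varrho^2$, such that $R_\pm=r\pm\tau$ wherever $|\zeta|\ge\frac12$ or $\pm\tau\ge1$. These conditions are compatible because $(r+\tau)(r-\tau)=|\zeta|^2$. None of these functions depends on $k$. With $\alpha_\pm=e^{\pm u}/R_\pm$, define $H_0$ by
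$$e^{-F}|\xi|^2=\alpha_+|\xi_2|^2+\alpha_-|\xi_2-\zeta\xi_1|^2+\frac{1-|\zeta|^2/\varrho^2}{\alpha_++\alpha_-}\,|\xi_1|^2. \tag{17}$$
The right side is smooth, has determinant one, and is positive definite. It agrees with (16) for $|\zeta|\ge\frac12$. Thus $H_0$ is a smooth metric of unit determinant on all of $\mathbb R^3$.

Let us estimate its error. The functions $\log\alpha_\pm$ have bounded first and second derivatives in $(\zeta,\tau)$ throughout the tube. Since $\alpha_+\alpha_-=\varrho^{-2}\ge1$, at each point one of $\alpha_\pm$ is at least 1. Passing to the frame $(e_-,v)$ exchanges their roles and reverses the sign of $\zeta$. It is therefore enough to treat a point where $\varepsilon\equiv1/\alpha_+\le1$.

The matrix of the block is $e^FG\mathcal MG$, where $G={\rm diag}(\alpha_+^{-1/2},\alpha_+^{1/2})$ and
$$\mathcal M=\begin{pmatrix}\dfrac{1+\varepsilon^2|\zeta|^2/\varrho^4}{1+\varepsilon^2/\varrho^2}&-\varepsilon\bar\zeta/\varrho^2\\[2mm] -\varepsilon\zeta/\varrho^2&1+\varepsilon^2/\varrho^2\end{pmatrix}.$$
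Rescale the frame by constants so that $G=1$ at the point in question. There $G$ has bounded first and second derivatives in $(\zeta,\tau)$, and $\mathcal M^{-1}$ is bounded. Moreover $\mathcal M-1$ is $O(\varepsilon)$, together with its first two derivatives. Since $F$ is harmonic, we obtain in the original coordinates
$$\begin{aligned}K_0&={\rm diag}(-1,1)\,\Delta\log\alpha_++O(\varepsilon/\delta^2),\\ 2\Phi^0&=\partial_tF+{\rm diag}(-1,1)\,\partial_t\log\alpha_++O(\varepsilon/\delta).\end{aligned} \tag{18}$$
Conjugation by $\mathcal M^{1/2}$ makes $\Phi^0$ Hermitian and preserves the form of (18), so the eigenvalues obey the same estimate.

For $|t-t_p|\le\eta$, equation (18) gives $|K_0|\lesssim\delta^{-2}$. The eigenvalues of the block, and also $\psi^D_j$ and $\psi^D_{j+1}$, then equal $\frac12\partial_tF+O(\delta^{-1}+|x-p|^{-1})$.

For $\sigma=(t-t_p)/\eta\ge1$, condition (14) gives
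$$\varepsilon=(r+\tau)e^{-u}\lesssim\sigma k^{4-6\sigma}\lesssim k^{-1}e^{-\sigma}.$$
In this region $\log\alpha_+=u-\log(r+\tau)$ is harmonic, and the diagonal terms of $\Phi^0$ displayed in (18) are exactly $\psi^D_{j+1}$ and $\psi^D_j$. The region $\sigma\le-1$ is symmetric. Altogether,
$$|K_0(x)|\lesssim\sum_pw(x-p). \tag{19}$$

The same estimates show that in each tube some arrangement of the eigenvalues of $\Phi^0$ differs from $\psi^D$ by at most a constant times $(\delta^{-1}+|x-p|^{-1})e^{-|\sigma|}$. The square of this function has integral $O(\eta)$ over the tube. Because $\psi$ is ordered, the ordered arrangement $\phi^0$ is at least as close to $\psi$ as any other. Hence
$$\|\phi^0-\psi\|_2\le\|\psi^D-\psi\|_2+O(\sqrt{k\eta})\lesssim\eta k .$$

We now insert (19) into (9). The cross terms are bounded by (15). The potential of $w$ is $O(\log(\eta/\delta))$, so the $k$ diagonal terms contribute $O(k\eta\log k)$, which is less than $\eta^2k^2$. We obtain an exact solution with
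$$\|\phi-\psi\|_2^2\lesssim\eta^2k^2\lesssim k\log k .$$
Since $\psi$ obeys (2), so does $\phi$. By section 2 the solution has finite energy and exactly the prescribed masses and charges. This proves (II).

Let us turn to (III). By (I), $\phi/n$ is an admissible profile whose measures have bounded mass. Along a subsequence they converge vaguely to measures $\mu_j$ with $|\mu_j|\le\kappa_j$. Up to an error as small as we like in $L^1$, the kernel $1/|x|$ and its gradient are continuous functions vanishing at infinity. So the potentials and their gradients converge in $L^1_{\rm loc}$, and the limit $y$ is admissible. Interpolation with (5) gives the stated ranges of $p$.

Conversely, let $y$ be admissible with $|\mu_j|\le\kappa_j$. As in [10], we open the gaps and take a diagonal sequence. Multiply the $\mu_j$ by $1-\epsilon$ and mollify them at scale $\epsilon$. All gaps are then at least $\epsilon'=\epsilon\min_j(b_j-b_{j+1})$. The densities are now bounded and integrable, so discarding their parts outside a large ball changes the potentials by less than $\epsilon'/16$.

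Multiply the resulting measures by $n$. For large $n$ their masses are at most $k_j(n)$. Spread each deficit uniformly over a sphere so large that its potential is below $n\epsilon'/16$. This gives an admissible profile, to which (II) applies with $R$ and $\Lambda$ independent of $n$. Letting $\epsilon\to0$ slowly as $n\to\infty$ proves (III).

The energy density converges as well. As distributions,
$$n^{-2}\,{\rm tr}(D_a\Phi)^2=\tfrac12\Delta|\phi/n|^2\ \longrightarrow\ \sum_j|\nabla y_j|^2+2\pi\sum_j(y_j-y_{j+1})\,\mu_j .$$
With the normalization (7), the first term is the elastic and magnetic energy of the branes. The second is the D-string tension times the local length and density of the strings. Such strings between the branes were identified for the single monopole in [18].

Finally, let us ask where branes can touch. Let $\mathcal K$ be any compact set, and let $\omega$ be its equilibrium measure. Thus $|\omega|={\rm cap}\,\mathcal K$ and $2U^\omega\le1$, with equality on $\mathcal K$ outside a set of capacity zero. Ignoring such sets, *there is a limit shape in which branes $j$ and $j+1$ touch throughout $\mathcal K$ if and only if*
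$$(b_j-b_{j+1})\,{\rm cap}\,\mathcal K\le\kappa_j. \tag{20}$$
Indeed, contact implies $2U^{\mu_j}\ge b_j-b_{j+1}$ on $\mathcal K$, and integration against $\omega$ gives (20). Conversely, $\mu_j=(b_j-b_{j+1})\omega$, with the other measures zero, is admissible. For $N=2$ and a ball, the necessity of (20) corresponds to Theorem 1.2 of [9].

For $N=2$ the estimate (4) also gives pointwise information. If $\psi$ vanishes on a ball of radius $d$ about $x$, the mean value inequality for $\phi_1$ yields
$$\frac{\phi_1(x)}{m_1}\lesssim\Big(\frac Rd\Big)^{3/2}\sqrt{\frac{\log k}k}.$$
At a fixed relative distance from the wall, this replaces the factor $(\log k)^{21}$ of [9] by $(\log k)^{1/2}$, and it holds for bags of any shape.

## 5 Discussion

A single string between two branes fixes their shape up to translation. We have shown that with many strings only two constraints survive: strings pull, and branes do not cross. Branes may remain a finite distance apart, or touch on any set allowed by (20), and different pairs may behave differently. The constant in (4) does not depend on the geometry of the distribution, which may be a surface of any genus, a volume, or a fractal.

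Our estimate is in $L^2$. We have not proved two-sided pointwise convergence away from the strings, which [10] obtains for its class of $SU(2)$ bags, and our construction may leave a small fraction of the strings outside the prescribed support. We also do not know whether the rate in (4) is optimal, and we have assumed that the branes are separated at infinity.

All our statements concern the Bogomolny equation. Their interpretation in string theory rests on the same assumption as [4], that BPS configurations are correctly described by Yang–Mills theory. This is supported by the fact that they also solve the equations of the symmetrized trace Born–Infeld action [4, 19]. It would be interesting to find a similar classification for string junctions, which bend the branes in two transverse directions.

## Appendix A: Placing the strings

In this appendix we establish (13)–(15). We will draw the points at random, so the gaps will fluctuate. We first deform the profile until each gap exceeds its own standard deviation by a factor of order $\sqrt{\log k}$. Each deformation preserves the masses and charges, and moves the profile by $O(\eta k)$ in $L^2$.

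We start by opening a uniform gap. Uniform measures of masses $k_j$ on the sphere of radius $2\Lambda$ have gaps at least $k/(2\Lambda)$. Take the convex combination of these measures, with weight $2\Lambda\eta$, and the $\nu_j$. The two sets of potentials are $O(k)$ and differ by $O(k/|x|^2)$ at infinity, so the cost in $L^2$ is $O(\eta k)$. Keeping the same notation and using (5), we now have supports in $|x|\le2\Lambda$ and
$$\gamma_j\ge\eta k,\qquad U_j\lesssim k,\qquad\|\nabla U_j\|_2\lesssim k .$$

Next we smooth the measures. Put $\langle x\rangle=(|x|^2+\eta^2)^{1/2}$, and let $P=\eta/(\pi^2\langle x\rangle^4)$ be the Poisson kernel, whose Fourier transform is $e^{-\eta|\xi|}$. A bar will now denote convolution with $P$. Define
$$V_j=\nu_j*\langle x\rangle^{-2},\qquad Z_j=\sqrt{k+V_j},\qquad V_0=V_N=0 .$$
The Fourier transform gives
$$V_j=\bar\nu_j*|x|^{-2}=-\pi\,\partial_\eta\bar U_j,\qquad\|V_j\|_2\le\pi\|\nabla U_j\|_2,\qquad\|\bar U_j-U_j\|_2\le\eta\|\nabla U_j\|_2. \tag{21}$$
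Since $\partial_\eta P\ge-3P/\eta$ and $\gamma_j\ge0$, it follows that
$$V_{j-1}+V_{j+1}-2V_j=-\pi\,\partial_\eta\bar\gamma_j\le3\pi\bar\gamma_j/\eta. \tag{22}$$
We also have $|\Delta\langle x\rangle^{-2}|\le6\langle x\rangle^{-4}$ and $|\nabla\langle x\rangle^{-2}|\le2\langle x\rangle^{-3}$. Hence $|\Delta V_j|\le6\pi^2\bar\nu_j/\eta$ and, by Cauchy–Schwarz, $|\nabla V_j|^2\le4\pi^2V_j\bar\nu_j/\eta$. Together these give
$$|\Delta Z_j|\le\frac{4\pi^2\,\bar\nu_j}{\eta\sqrt k}. \tag{23}$$

We now widen the gaps where the fluctuations are large. Set $c_j=j(N-j)$, $\theta=1/(8N)$ and $L=\theta\eta\sqrt k$, and define
$$\nu_j'=\bar\nu_j+\frac{L\sqrt{c_j}}{2\pi}\,\Delta Z_j,\qquad U_j'=\bar U_j-L\sqrt{c_j}\,(Z_j-\sqrt k).$$
Then $U'_j$ is the potential of $\nu'_j$. By (23) and $2\sqrt{c_j}\le N$, we have $\frac12\bar\nu_j\le\nu'_j\le\frac32\bar\nu_j$. The mass is still $k_j$, since $\nabla Z_j=O(|x|^{-3})$. Because $L(Z_j-\sqrt k)\le\theta\eta V_j/2$, equation (21) gives $\|U_j'-U_j\|_2\lesssim\eta k$.

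To estimate the new gaps, let $Y_j^2=\frac12(Z_{j-1}^2+Z_{j+1}^2)$. From (22),
$$LY_j\le LZ_j+3\theta\bar\gamma_j. \tag{24}$$
Since $c_{j-1}+c_{j+1}=2(c_j-1)$, Cauchy–Schwarz gives
$$\sqrt{c_{j-1}}\,Z_{j-1}+\sqrt{c_{j+1}}\,Z_{j+1}\le2\sqrt{c_j-1}\;Y_j .$$
Using also $L\sqrt k\le\theta\bar\gamma_j$, we find
$$\gamma_j'\ \ge\ (1-4N\theta)\bar\gamma_j+2L\big(\sqrt{c_j}-\sqrt{c_j-1}\big)Z_j\ \ge\ \tfrac12\bar\gamma_j+\tfrac2NLZ_j .$$
With (24), this shows that $\gamma'_j\gtrsim L(Z_{j-1}+Z_j+Z_{j+1})$.

It remains to remove the tails. For $|x|\ge4\Lambda$ the density of $\nu'_j$ is $O(k_j\eta|x|^{-4})$. Restrict $\nu'_j$ to $|x|\le k$, and restore its mass by a factor $1+O(\eta/k)$. Call the result $\nu''_j$. The potentials change by $O(\eta)$ uniformly, which is negligible compared with $L\sqrt k$. The identity
$$\int\Big(\frac1{2|x-q|}-\frac1{2|x|}\Big)^2d^3x=\pi|q| \tag{25}$$
bounds their change in $L^2$ by $\int\sqrt{\pi|q|}\;d|\nu_j''-\nu_j'|\lesssim\eta\sqrt k$. So we have
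$$\nu_j''\le2\bar\nu_j,\qquad\|U_j''-U_j\|_2\lesssim\eta k,\qquad\gamma_j''\ge c\,L\,(Z_{j-1}+Z_j+Z_{j+1}), \tag{26}$$
where $c>0$ depends only on $N$.

Now draw all the points independently, those of type $j$ with law $\nu_j''/k_j$. The law of each $z_p$ has density $O(\eta^{-2})=O(k)$. Thus (13) fails with probability $O(k^2\cdot k\cdot k^{-4})=O(1/k)$.

By independence and (25), the expected square of the $L^2$ distance between $\psi^D$ and the profile of $\nu''$ is at most a constant times
$$\sum_j\int|q|\,d\nu_j''\lesssim k(1+\eta\log k)\lesssim k .$$
Since $U_j''\lesssim k$, the double sum in (15) has expectation $O(\eta^2k^2)$. By Markov's inequality, (15) holds with probability at least $\frac12$, for suitable constants.

For (14), condition on a point $p$ of type $j$. Let $I$ be a segment of the line $z=z_p$, with length between $\eta$ and $2\eta$ and midpoint $x_0$. Write $Z$ for the value of $Z_{j-1}+Z_j+Z_{j+1}$ at $x_0$. Each $V_l$ varies by a bounded factor within distance $2\eta$ of $x_0$. We have
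$$J\equiv\int_I\Gamma_p\,dt=\beta_j|I|+\sum_{q\ne p}a_qW(q),\qquad W(q)=\int_I\frac{dt}{|x-q|},$$
where $a_q=-1$ for type $j$, $a_q=\frac12$ for types $j\pm1$, and $a_q=0$ otherwise. Omitting $p$ only increases the gap, so (26) gives $\mathbb EJ\ge c'L\eta Z$ for some $c'\in(0,1]$ depending only on $N$.

We need an exponential moment of $W$. If $|q-x_0|\ge2\eta$, then $W\le4\eta/|q-x_0|\le2$. By (21), this region contributes $O(\eta^2V_l(x_0))$ to $\int W^2e^{W/2}d\nu_l''$.

If $|q-x_0|<2\eta$, then $W\le2\log(1+2\eta/\rho)$, where $\rho=|z_q-z_p|$. So $W^2e^{W/2}\lesssim(1+2\eta/\rho)^{3/2}$, whose integral over this ball is $O(\eta^3)$. The density of $\nu_l''$ there is $O(V_l(x_0)/\eta)$, because $P\le\langle x\rangle^{-2}/(\pi^2\eta)$. Hence
$$\sum_{l=j-1}^{j+1}\int W^2e^{W/2}\,d\nu_l''\le C'\eta^2Z^2$$
with an absolute constant $C'\ge1$, where $\nu''_0=\nu''_N=0$.

The inequality $e^y-1-y\le y^2e^{|y|}$ and independence now give
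$$\log\mathbb E\,e^{-\vartheta(J-\mathbb EJ)}\le C'\vartheta^2\eta^2Z^2\qquad(0<\vartheta\le\tfrac12).$$
Take $\vartheta=c'L/(4C'\eta Z)$, which is at most $\frac12$ because $Z\ge\sqrt k$. Then
$${\rm Prob}\big(J\le\tfrac12c'L\eta Z\big)\le\exp\Big(-\frac{c'^2L^2}{16\,C'}\Big).$$
Here $L^2\ge\theta^2C_0\log k$ and $L\eta Z\ge\theta C_0\log k$. Neither $c'$ nor $C'$ depends on $C_0$. We can therefore fix $C_0$ so that $J\ge12\log k$, except with probability at most $k^{-11}$.

Apply this to all $p$, and to all such segments which have endpoints in $t_p+\delta\mathbb Z$ and meet $|t|\le2k$. There are $O(k^{10})$ of them, so all obey $J\ge12\log k$ with probability $1-O(1/k)$. On the remaining segments every point $q$ is at distance at least $k$. There $\Gamma_p\ge\beta_j-1$, and the same bound holds automatically.

Any interval from $t_p$ to $t$ with $|t-t_p|\ge\eta$ splits into at least $|t-t_p|/(2\eta)$ of these segments and a remainder shorter than $\delta$. Given (13), the remainder contributes $O(\delta k^3)$, which is less than 1. This is (14). For large $k$, conditions (13)–(15) therefore hold simultaneously with positive probability, and the required points exist.
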